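\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fn}{{\mathfrak n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Modular invariants and complete intersections]
{Modular invariants, group schemes and complete intersections in arbitrary dimension}
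\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a representation of Loewy length two of an elementary abelian
$p$-group $G$ in characteristic $p$, of any dimension and any rank. We prove that
$k[V]^G$ is Cohen--Macaulay if and only if it is a complete intersection, that this
happens exactly when the kernel of an explicit matrix is free, and we give
generators and relations. The first equivalence is a case of a theorem for
arbitrary finite groups, proved by showing that a fibre of the quotient is a group
scheme. The criterion contains the freeness problem for hyperplane arrangements
over finite fields.

In Loewy length three the equivalence fails. For every prime $p$ we construct a four
dimensional representation of a group of order $p^5$ whose ring of invariants is
Gorenstein and is not a complete intersection.
\end{abstract}

\maketitle

\section{Introduction}

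Let $k$ be a field of characteristic $p>0$, let $V$ be a finite dimensional
$k$-vector space and let $G\subseteq GL(V)$ be a finite group. We write $S=k[V]$
and $R=S^G$. An element $g\ne1$ is a \emph{reflection} if it fixes a hyperplane
pointwise, so transvections count as reflections. An element is a
\emph{bireflection} if it fixes a subspace of codimension at most two. The ring $R$
is measured against the scale
$$\text{polynomial}\ \Rightarrow\ \text{complete intersection}\ \Rightarrow\
\text{Gorenstein}\ \Rightarrow\ \text{Cohen--Macaulay}.$$

When $G$ is a $p$-group, $R$ is factorial, and so the last two properties coincide.
There are general theorems at both ends of the scale. For criteria for
polynomiality see Braun \cite{Bra} and Chen \cite{Ch}. The ring $R$ is
Cohen--Macaulay if $\codim V^G\le 2$ (Ellingsrud--Skjelbred \cite{ES}), and a
$p$-group with Cohen--Macaulay invariants is generated by bireflections (Kemper
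\cite{Ke1}). The complete intersection property, by contrast, has been established
one family at a time, usually by computing the invariants.

\begin{enumerate}
\item If $\codim V^G=1$, then $R$ is a polynomial ring \cite{LS}. For cyclic
$p$-groups with $\codim V^G=2$ it is a complete intersection (Neusel \cite{Ne}).

\item For three dimensional representations of $(\Z/p\Z)^r$, it is a complete
intersection if $r\le3$ (Campbell--Shank--Wehlau \cite{CSW}), if $r=4$
(Pierron--Shank \cite{PS}), and for all $r$ if the representation is generic and
$p>3$ (Herzog--Trivedi \cite{HT}). Conjecture~9.2 of \cite{CSW} predicts this for
all three dimensional representations.

\item The same property holds for the unitriangular group acting on a vector and a
covector \cite{BK}, and for Sylow subgroups of several classical groups \cite{FF}.
Further families of bireflection groups over the prime field are treated in the
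theses of Wu \cite{Wu} and Horan \cite{Ho}.
\end{enumerate}

In dimension three $R$ is automatically Cohen--Macaulay. So the form that the
problem of \cite{CSW} and \cite{HT} takes in higher dimension is the following.

\vspace{5pt}
\noindent{\bf Question.} {\em Let $G$ be a $p$-group whose ring of invariants is
Cohen--Macaulay. Is this ring a complete intersection?}
\vspace{5pt}

We show that the answer is yes for a large class of groups, with no restriction on
the dimension or the order, and that it is no in general. The positive result is not
limited to $p$-groups.

\begin{mainthm}\label{A}
Let $G\subseteq GL(V)$ be a finite group, let $W\subseteq V^G$ be a subspace, and put
$B=k[V/W]^G$. Assume that
\begin{itemize}
\item[$(*)$] every reflection of $V/W$ which is induced by an element of $G$ is
induced by a reflection in $G$.
\end{itemize}
If $R$ is flat over $B$, then $R/B_+R$ is a complete intersection. If $B$ is a
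polynomial ring, then $R$ is Cohen--Macaulay if and only if it is a complete
intersection.
\end{mainthm}

We say that $V$ has \emph{Loewy length at most two} if $G$ acts trivially on
$V/V^G$. Then $G$ is an elementary abelian $p$-group, and Theorem~\ref{A} applies
with $W=V^G$. This class contains all representations of abelian $p$-groups generated
by transvections, which were studied by Nakajima \cite{Na} and Broer \cite{Bro}. For
this class we can decide when the two properties hold, and present the ring.

Choose coordinates $x_1,\ldots,x_m$ on $V/V^G$ and complete them by $z_1,\ldots,z_n$
to coordinates on $V$. Then $B=k[x_1,\ldots,x_m]$, and $g$ sends $z_i$ to
$z_i+c_i(g)$, where $c_i(g)$ is a linear form in the $x_j$. Let $e_1,\ldots,e_r$ be a
basis of $G$ over $\F_p$. Let $N_i$ be the product of the orbit of $z_i$, and let
$p^{s_i}$ be its degree. Consider the matrix over $B$
\begin{equation}\label{Gamma}
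\Gamma=\Bigl[\,c_i(e_l)^{p^j}\,\Bigr],\qquad\text{rows }1\le l\le r,\quad
\text{columns }(i,j)\text{ with }0\le j<s_i .
\end{equation}
We identify a vector $(b_{ij})$ in the kernel $M_0$ of $\Gamma$ with the invariant
$\sum b_{ij}z_i^{p^j}$. The rank of $M_0$ is $\rho=s_1+\cdots+s_n-r$.

\begin{mainthm}\label{B}
If $V$ has Loewy length at most two, the following are equivalent:
\begin{enumerate}
\item $R$ is Cohen--Macaulay;
\item $R$ is a complete intersection;
\item $M_0=\ker\Gamma$ is a free $B$-module.
\end{enumerate}
When they hold, and $L_1,\ldots,L_\rho$ is a homogeneous basis of $M_0$, the algebra
$R$ is generated by the $x_j$, the $N_i$ and the $L_j$. It is defined by $\rho$
relations of the form
\begin{equation}\label{rel}
L_j^p=\sum_{l}b_{jl}L_l+\sum_ib'_{ji}N_i,\qquad b_{jl},\,b'_{ji}\in B,\quad
1\le j\le\rho .
\end{equation}
\end{mainthm}

Condition (3) is a substantial one. To each hyperplane arrangement over a finite field
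we attach a representation of Loewy length two whose invariants form a complete
intersection precisely when the arrangement is free (Corollary~\ref{arr}).

Our last theorem shows that Theorem~\ref{B} is sharp with respect to the Loewy length,
and that $(*)$ cannot be omitted from Theorem~\ref{A}.

\begin{mainthm}\label{C}
For every prime $p$ there is a subgroup $G\subseteq GL_4(\F_{p^2})$ of order $p^5$,
with $\codim V^G=2$ and with $V$ of Loewy length three, such that $R$ is Gorenstein
and is not a complete intersection.
\end{mainthm}

We know of no earlier $p$-group with this property. Note that the Hilbert ideal of a
$p$-group with $\codim V^G\le2$ is always a complete intersection, by a theorem of
Kummini and Mondal \cite{KM}.

The proof of Theorem~\ref{A} computes no invariants. The vector group $W$ acts on
$\Spec R$ over $\Spec B$, and it acts transitively on the generic fibre. Hence that fibre
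carries the ternary operation $a-b+c$. Condition $(*)$ makes the operation regular in
codimension one on $\Spec B$, and flatness then makes it regular everywhere. It follows
that the fibre over the origin is a group scheme, usually a nonreduced one. Group schemes
over a field are complete intersections.

Translation by fixed vectors has been used before, for instance in \cite{Bro} and
\cite{KM}, and additive invariants go back to \cite{Na} and \cite{LS}. Extending a group
law over a subset of codimension two is a familiar device in the theory of group schemes;
see \cite[Chapter~VII]{Ra}. For Theorem~\ref{C} we use the idea of dividing relations by an
invariant linear form, as in \cite{CSW} and \cite{HT}.

Our results do not cover the generic three dimensional representations of \cite{HT},
for which $(*)$ fails. The groups of Theorem~\ref{C} are not abelian, and we do not
settle the Question for abelian groups in Loewy length three (see Remark~\ref{open}).

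The paper is arranged as follows. Section~2 collects the facts that we need. In Section~3
we construct the ternary operation, and in Section~4 we study Loewy length two. The four
dimensional example is computed in Section~5. In Section~6 we deduce the three theorems and
give applications.

\section{Preliminaries}

Forming invariants commutes with extension of the ground field, and such an extension does
not affect the properties in the three theorems. \emph{From now on $k$ is algebraically
closed.} A positively graded $k$-algebra is a complete intersection if its localization at
the irrelevant ideal is one. Equivalently, in a homogeneous presentation its ideal of
relations is generated by a regular sequence.

We use two structure theorems for group schemes, and a theorem of Avramov.

\begin{thm}\label{groups}
\begin{enumerate}
\item \textup{(\cite[III, \S3, no.~6]{DG})} The local rings of a group scheme of finite type
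over $k$ are complete intersections.
\item \textup{(\cite[11.4]{Wa})} Let $D$ be a finite dimensional commutative Hopf algebra over
$k$ in which every element of the augmentation ideal has $p$-th power zero. Then
$D\cong k[t_1,\ldots,t_e]/(t_1^p,\ldots,t_e^p)$ as an algebra, for some $e$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Av}]\label{avramov}
Given a flat local homomorphism of Noetherian local rings, the target is a complete
intersection if and only if the source and the closed fibre are.
\end{thm}

Let $B$ be a normal Noetherian domain. A free $B$-module of any rank is the intersection of
its localizations at the primes of height one. So is a finitely generated reflexive module,
for example the kernel of a matrix. Over a positively graded $k$-algebra, a nonnegatively
graded module is flat if and only if it is free.

\begin{lemma}\label{flat}
Let $W\subseteq V^G$, and suppose that $B=k[V/W]^G$ is a polynomial ring. If $R$ is
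Cohen--Macaulay, or if $\codim W\le2$, then $R$ is a free $B$-module.
\end{lemma}

\begin{proof}
Let $b_1,\ldots,b_m$ be homogeneous generators of $B$, where $m=\codim W$. Their zero set in
$V$ is $W$, so they generate an ideal of height $m$ in $R$. They form a regular sequence on
$R$, in the first case because $R$ is Cohen--Macaulay and in the second because $R$ is
normal. Hence $R$ is free over $B$.
\end{proof}

\begin{lemma}\label{hyper}
Let $H\subset V$ be a hyperplane and let $G_H$ be its pointwise stabilizer in $G$. There is a
linear projection $\pi:V\to H$ with the following property. For all $g,h\in G_H$ there is
$\tau\in G_H$ such that
$$v+\pi(hv-gv)=\tau v\qquad\text{for all }v\in V.$$
\end{lemma}

\begin{proof}
Write $H=\ker\xi$. The elements of $G_H$ of determinant one are the maps
$\tau_t:v\mapsto v+\xi(v)t$, where $t$ runs through a finite subgroup $\Lambda$ of $H$. Let
$\zeta$ generate the cyclic group $\det(G_H)$, and choose $\sigma\in G_H$ of determinant
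$\zeta$, with $\sigma=1$ if $\zeta=1$. There is a vector $e$ with $\xi(e)=1$ and
$\sigma e=\zeta e$. Let $\pi$ be the projection along $e$.

Since $\sigma^{-1}\tau_t\sigma=\tau_{\zeta t}$, we have $\zeta\Lambda=\Lambda$. Any $g\in G_H$
has the form $\tau_t\sigma^i$, so $t_g:=\pi(ge)=\zeta^it$ lies in $\Lambda$. Moreover
$\pi(gv)=\pi(v)+\xi(v)t_g$. Thus $\tau=\tau_{t_h-t_g}$ has the required property.
\end{proof}

\section{When reflections lift}

In this section $G$ is any finite group, $W\subseteq V^G$, $C=k[V/W]$ and $B=C^G$. Unadorned
tensor products are taken over $B$.

\begin{notation}\label{not3}
Let $\bar G$ be the image of $G$ in $GL(V/W)$, and let $G_0$ be the kernel of $G\to\bar G$. An
element $\gamma\in G_0$ satisfies $\gamma v-v\in W$ for all $v$. Let $K$ and $K'$ be the
fraction fields of $B$ and $C$. Then $K'/K$ is Galois with group $\bar G$.

Put $Y=\Spec(S\otimes S\otimes S)\subseteq V^3$. For $g,h\in G$, the linear space
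$$Y_{g,h}=\{(v,\ gv+w,\ hv+w')\mid v\in V,\ w,w'\in W\}$$
lies in $Y$ and depends only on the images of $g$ and $h$ in $\bar G$. We have
$K'\otimes_KK'\otimes_KK'\cong\prod_{\bar G\times\bar G}K'$. Hence the generic fibre of $Y$ over
$\Spec B$ is reduced, and it is the disjoint union of the generic fibres of the distinct
$Y_{g,h}$.

For $f\in R$ we define $\mu(f)\in K\otimes S^{\otimes3}$ by prescribing it on each $Y_{g,h}$:
\begin{equation}\label{mu}
\mu(f)(v,\ gv+w,\ hv+w')=f(v-w+w').
\end{equation}
\end{notation}

\begin{lemma}\label{well}
Formula \eqref{mu} gives a well defined homomorphism of $B$-algebras
$\mu:R\to K\otimes S^{\otimes3}$, and every $\mu(f)$ is invariant under $G^3$.
\end{lemma}

\begin{proof}
Replace $g$ by $g\gamma$ with $\gamma\in G_0$. For the same point of $Y_{g,h}$, the vector $w$ is
replaced by $w-(\gamma v-v)$. So $v-w+w'$ is replaced by $\gamma v-w+w'=\gamma(v-w+w')$, and the
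value of $f$ does not change. The same argument applies to $h$. It is then clear that $\mu$ is a
$B$-algebra homomorphism.

The element $(g_1,g_2,g_3)$ sends the point in \eqref{mu} to
$$\bigl(g_1v,\ (g_2gg_1^{-1})g_1v+w,\ (g_3hg_1^{-1})g_1v+w'\bigr).$$
There $\mu(f)$ takes the value $f(g_1v-w+w')=f(g_1(v-w+w'))=f(v-w+w')$.
\end{proof}

\begin{proposition}\label{fibre}
Assume that $(*)$ holds and that $R$ is flat over $B$. Then $\Spec R/B_+R$ has the structure of a
commutative group scheme over $k$.
\end{proposition}

\begin{proof}
Let $f\in R$, and let $\fp$ be a prime of height one in $B$. Lemma~\ref{crucial} below shows that
$\mu(f)\in S_\fp^{\otimes3}$. The modules $S_\fp$ and $R_\fp$ are flat over the discrete valuation
ring $B_\fp$, and taking invariants commutes with tensoring by a flat module. Treating one factor
at a time, we obtain
$$\mu(f)\in(S_\fp^{\otimes3})^{G^3}=R_\fp^{\otimes3}.$$
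Since $R^{\otimes3}$ is free over the normal domain $B$, it is the intersection of these
localizations. Hence $\mu(R)\subseteq R^{\otimes3}$.

Thus $\mu$ defines a ternary operation $[a,b,c]$ on the $B$-scheme $X=\Spec R$.

\vspace{5pt}
\noindent{\bf Claim.} The following identities hold on $X$:
\begin{equation}\label{heap}
[a,b,b]=a,\qquad[a,b,c]=[c,b,a],\qquad[[a,b,c],d,e]=[a,b,[c,d,e]].
\end{equation}

\noindent\underline{Proof of the claim}.
Each identity asserts that two homomorphisms $R\to R^{\otimes j}$ agree. Let $\Omega$ be an
algebraic closure of $K$. By flatness,
$R^{\otimes j}\subseteq\Omega\otimes R^{\otimes j}\subseteq\Omega\otimes S^{\otimes j}$, and the last
ring is a product of polynomial rings over $\Omega$. So it suffices to check the identities on
$\Omega$-points of $X$ over $\Spec\Omega\to\Spec B$.

Fix an $\Omega$-point $v_0$ of $V$ over this point of $\Spec B$. Every point of $X$ under
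consideration is the image of $v_0+w$ for some $w\in W\otimes_k\Omega$. By \eqref{mu} with $g=h=1$,
the operation sends the images of $v_0+w_1$, $v_0+w_2$, $v_0+w_3$ to the image of
$v_0+w_1-w_2+w_3$. The claim follows.

\vspace{5pt}
The fibre $X_0=\Spec R/B_+R$ inherits the operation, and it has the rational point $o$ given by
$R_+$. Put $a+b=[a,o,b]$. By \eqref{heap} this law is commutative and associative, with neutral
element $o$. It has inverses, because
$$a+[o,a,o]=[[a,o,o],a,o]=[a,a,o]=o.\qedhere$$
\end{proof}

It remains to prove regularity in codimension one. This is the only place where $(*)$ is used.

\begin{lemma}\label{crucial}
Assume $(*)$. Then $\mu(f)\in S_\fp^{\otimes3}$ for every $f\in R$ and every prime $\fp$ of height
one in $B$.
\end{lemma}

\begin{proof}
Put $E=C_\fp^{\otimes3}$. Then $S_\fp^{\otimes3}$ is a polynomial ring $E[\mathbf z]$ in three sets
of coordinates on $W$. The ring $E$ is finite and free over $B_\fp$, so it embeds in $K\otimes E$ and
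is reduced. Its minimal primes are the kernels of the surjections $E\to C_\fp$ given by restriction
to the $Y_{g,h}$.

It suffices to show, for each maximal ideal $\fn$ of $E$, that the image of $\mu(f)$ in
$(K\otimes E_\fn)[\mathbf z]$ lies in $E_\fn[\mathbf z]$. For this it is enough to find one
polynomial function on $V^3$ which agrees with $\mu(f)$ on all the $Y_{g,h}$ whose minimal prime is
contained in $\fn$.

The group $G^3$ fixes $\mu(f)$ and permutes the $Y_{g,h}$ transitively. So we may assume that $\fn$
contains the minimal prime of $Y_{1,1}$. Then $\fn$ is the preimage of $\fq C_\fp$, for a prime
$\fq$ of height one in $C$. The minimal prime of $Y_{g,h}$ is generated by the elements
$$1\otimes c\otimes1-(c\circ g)\otimes1\otimes1,\qquad
1\otimes1\otimes c-(c\circ h)\otimes1\otimes1\qquad(c\in C).$$
It is therefore contained in $\fn$ if and only if $g$ and $h$ act trivially on $C/\fq$.

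\vspace{5pt}
\noindent\underline{Case 1}. No nontrivial element of $\bar G$ acts trivially on $C/\fq$. Then only
$Y_{1,1}$ is involved, and $f(v_1-v_2+v_3)$ is a polynomial of the required kind.

\vspace{5pt}
\noindent\underline{Case 2}. Some nontrivial element of $\bar G$ acts trivially on $C/\fq$. Then $\fq$
is the ideal of a hyperplane $H/W$ of $V/W$. The nontrivial elements of $\bar G$ acting trivially on
$C/\fq$ are the reflections with this hyperplane. By $(*)$, each of them is induced by a reflection
of $V$ in $G$. The hyperplane of that reflection contains $W$ and maps into $H/W$, so it equals $H$.
Hence every component involved has the form $Y_{g,h}$ with $g,h\in G_H$.

Take $\pi$ as in Lemma~\ref{hyper}, and put
$$\Phi(v_1,v_2,v_3)=f\bigl(v_1+\pi(v_3-v_2)\bigr).$$
Let $g,h\in G_H$, and let $\tau$ be given by that lemma. Both $\pi$ and $\tau$ are the identity on
$W$. Therefore
$$\Phi(v,\ gv+w,\ hv+w')=f(\tau v-w+w')=f\bigl(\tau(v-w+w')\bigr)=f(v-w+w').$$
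So $\Phi$ agrees with $\mu(f)$ on all the components involved.
\end{proof}

\section{When $V$ has Loewy length two}

In this section $G$ acts trivially on $V/W$, where $W\subseteq V^G$. We keep the notation of
\eqref{Gamma}, with $x_1,\ldots,x_m$ now coordinates on $V/W$. Thus $S=B[z_1,\ldots,z_n]$ and
$|G|=p^r$.

\begin{notation}\label{not4}
Let $\sA=\bigoplus_{i,j}Bz_i^{p^j}$ be the module of additive polynomials, and put $M=\sA\cap R$. Both
modules are closed under $p$-th powers. An element $L\in\sA$ is sent by $g$ to $L+L(c(g))$. So $M$ is
the kernel of the $B$-linear map
$$\sA\longrightarrow\Hom(G,B)\cong B^r,\qquad L\longmapsto\bigl(g\mapsto L(c(g))\bigr).$$
This map has rank $r$. Indeed, choose a linear form $\zeta$ in the $z_i$ such that $\zeta(c(g))\neq0$
for all $g\ne1$. Then the Moore determinant $\det\bigl[\zeta(c(e_l))^{p^j}\bigr]_{1\le l\le r,\,0\le j<r}$
is nonzero.

The orbit product $N_i$ is additive and is monic of degree $p^{s_i}$ in $z_i$. Division by the
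$N_i^{p^j}$ gives
\begin{equation}\label{split}
M=M_0\oplus\bigoplus_{i,\,j\ge0}BN_i^{p^j}.
\end{equation}
In particular $\Gamma$ has rank $r$, and $M_0$ has rank $\rho$.

A monomial in a family of elements is called \emph{reduced} if all its exponents are less than $p$.
\end{notation}

The next lemma is the abelian case of the Poincar\'e--Birkhoff--Witt theorem for restricted Lie algebras.

\begin{lemma}\label{pbw}
Let $O$ be a localization of $B$. The reduced monomials in any $O$-basis of $\sA_O=O\otimes_B\sA$ form an
$O$-basis of $O[z_1,\ldots,z_n]$.
\end{lemma}

\begin{proof}
Filter $O[z]$ by the spans of the products of at most $d$ elements of $\sA_O$, for $d\ge0$. Since $\sA_O$ is
closed under $p$-th powers, the $d$-th term is spanned by the reduced monomials of length at most $d$ in the
$z_i^{p^j}$. By uniqueness of base $p$ expansions, these are distinct monomials in the $z_i$. Hence the
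associated graded algebra is $\Sym_O(\sA_O)/(a^p\mid a\in\sA_O)$. The reduced monomials in any basis of $\sA_O$
form a basis of this algebra.
\end{proof}

\begin{proposition}\label{local}
Let $\fp$ be a prime of height at most one in $B$. The reduced monomials in any basis of $M_\fp$ form a
$B_\fp$-basis of $R_\fp$.
\end{proposition}

\begin{proof}
The ring $O=B_\fp$ is a field or a discrete valuation ring. The module $\sA_\fp/M_\fp$ is a submodule of
rank $r$ of $O^r$, so it is free. Hence a basis of $M_\fp$ extends to a basis of $\sA_\fp$ by adding $r$
elements.

Let $U\subseteq R_\fp$ be the $O$-algebra generated by $M_\fp$. As $M_\fp$ is closed under $p$-th powers, $U$
is spanned by the reduced monomials in the given basis. By Lemma~\ref{pbw} these are independent, and $S_\fp$ is
a free $U$-module of rank $p^r$ with a basis containing $1$. The first consequence is that $U$ and $R$ have the
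same field of fractions, since $|G|=p^r$. The second is that this field meets $S_\fp$ in $U$. So $U=R_\fp$.
\end{proof}

\begin{proposition}\label{present}
Suppose that $M_0$ is free, with homogeneous basis $L_1,\ldots,L_\rho$. Then $R$ is free over
$A=B[N_1,\ldots,N_n]$, with the reduced monomials in the $L_j$ as a basis. Moreover $R$ has the presentation
\eqref{rel}.
\end{proposition}

\begin{proof}
By \eqref{split}, the $L_j$ and the $N_i^{p^j}$ form a basis of $M$. Let $U\subseteq R$ be the $B$-span of the
reduced monomials in this basis. By Proposition~\ref{local}, $U$ is free over $B$, and $U_\fp=R_\fp$ for all
primes $\fp$ of height one. Hence $R\subseteq\bigcap U_\fp=U$. The reduced monomials in the $N_i^{p^j}$ are just
all the monomials in the $N_i$. This proves the first statement.

The element $L_j^p\in M$ has degree at most $p^{s_i}$ in $z_i$. So it lies in $M_0\oplus\bigoplus_iBN_i$, which
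gives a relation of the form \eqref{rel}. The $A$-algebra defined by these $\rho$ relations is spanned over $A$ by
the reduced monomials in the $L_j$. Its surjection onto $R$ is therefore an isomorphism.
\end{proof}

For the converse we pass to the Cartier dual of a finite group scheme.

\begin{proposition}\label{converse}
If $R$ is Cohen--Macaulay, then $M_0$ is free.
\end{proposition}

\begin{proof}
Regard $S$ as a Hopf algebra over $B$ in which the $z_i$ are primitive. Then all elements of $\sA$ are primitive.
By Proposition~\ref{local}, $R_\fp$ is a Hopf subalgebra of $S_\fp$ for each $\fp$ of height one. The modules $R$
and $R\otimes_BR$ are free over $B$ by Lemma~\ref{flat}. Intersecting over $\fp$, we see that $R$ is a Hopf
subalgebra of $S$.

The $x_j$ and the $N_i$ form a system of parameters of $R$, and the $N_i$ are primitive. So
$\bar R=R/(N_1,\ldots,N_n)R$ is a commutative and cocommutative Hopf algebra which is finite and free over $B$. Let
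$D=\Hom_B(\bar R,B)$ be the dual Hopf algebra, and let $J$ be its augmentation ideal. An element of
$\bar R=\Hom_B(D,B)$ is primitive if and only if it vanishes on $1$ and on $J^2$. So the module of primitive elements
of $\bar R$ is
$$P=\Hom_B(J/J^2,B).$$

Let $\fp$ have height at most one, and let $L_1,\ldots,L_\rho$ be a basis of $(M_0)_\fp$. By
Proposition~\ref{local}, the reduced monomials in the $L_j$ form a basis of $\bar R_\fp$. As a coalgebra, $\bar R_\fp$
is thus the tensor product of the coalgebras with bases $1,L_j,\ldots,L_j^{p-1}$. Since $(p-1)!$ is invertible,
dualizing gives
\begin{equation}\label{dual}
D_\fp\cong B_\fp[t_1,\ldots,t_\rho]/(t_1^p,\ldots,t_\rho^p),
\end{equation}
where $t_j$ is the element of the dual basis corresponding to $L_j$.

Taking $\fp=0$ in \eqref{dual}, we find that $D$ has rank $p^\rho$, that $J/J^2$ has rank $\rho$, and that $a^p=0$ for
all $a\in J$. Theorem~\ref{groups}(2) now applies to $D/B_+D$. This algebra has dimension $p^\rho$, so its embedding
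dimension is $\rho$. By the graded Nakayama lemma, $J/J^2$ is generated by $\rho$ elements. As its rank is $\rho$, it is
free. Hence $P$ is free.

Finally, \eqref{dual} shows that the natural map $M_0\to P$ is an isomorphism at each prime of height at most one. Both
modules are reflexive, so $M_0\cong P$.
\end{proof}

\section{A four dimensional example}

In this section $q=p^2$ and $S=k[x,y,z_1,z_2]$. We determine $R/xR$ completely for the following group.

\begin{notation}\label{not5}
Let $G$ be the set of substitutions
$$x\mapsto x,\qquad y\mapsto y+ax,\qquad z_1\mapsto z_1+a^py+cx,\qquad z_2\mapsto z_2+ay+dx,$$
where $a,c,d\in\F_q$ and $c^p+c=a^{p+1}$. Composition is given by
$$(a,c,d)(a',c',d')=(a+a',\ c+c'+a^pa',\ d+d'+aa'),$$
and it preserves the condition on $c$. For each $a$ there are $p$ values of $c$. So $G$ is a nonabelian group of order
$p^5$. Its fixed space is $x=y=0$, and $V$ has Loewy length three. On $x,y,z_1$ it acts as the Sylow $p$-subgroup of a
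unitary group; compare \cite{FF}.

Put
\begin{gather*}
w_1=z_1^p+x^{p-1}z_1,\qquad w_2=z_2^q-x^{q-1}z_2,\\
u=y^q-x^{q-1}y,\qquad P=y^{p+1}-xw_1,\qquad Q=uy-xw_2 .
\end{gather*}
A bar denotes reduction modulo $x$. In $S/xS=k[y,z_1,z_2]$ put
$$\ell=\bar w_2-y^{q-p}\bar w_1,\qquad\nu=\bar w_1^q-y^{pq-p}\bar w_1 .$$
The ring $k[y,z_1,z_2]$ is integral over $k[y,\ell,\nu]$, so $y,\ell,\nu$ are algebraically independent.
\end{notation}

\begin{lemma}\label{invts}
We have $R[x^{-1}]=k[x^{\pm1},u,P,Q]$. The elements
$$f_1=\frac{u^{p-1}P^p-Q^p}{x^p},\qquad f_2=\frac{u^{p+1}-P^q+x^{q-1}P^{q-p+1}}{x^q}$$
belong to $R$, and $\bar f_1=\ell^p$ and $\bar f_2=\nu$.
\end{lemma}

\begin{proof}
The normal subgroup $a=0$ has the ring of invariants $k[x,y,w_1,w_2]$. The element $(a,c,d)$ acts by
$$w_1\mapsto w_1+ay^p+a^px^{p-1}y+a^{p+1}x^p,\qquad w_2\mapsto w_2+au .$$
So $u$, $P$ and $Q$ are invariant. We have $k[x^{\pm1},y,w_1,w_2]=k[x^{\pm1},y,P,Q]$, and in the second description only
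$y$ is moved. This gives the first assertion.

A direct calculation shows that
$$u^{p-1}P^p-Q^p=x^p(w_2^p-u^{p-1}w_1^p)+x^{q-1}u^{p-1}y^{p+1}.$$
As $q-1>p$, this proves the assertion about $f_1$. For $f_2$ we combine the following congruences modulo $x^{q+1}$, in
which we use $(p+1)(q-p+1)=pq+1$:
\begin{align*}
u^{p+1}&\equiv y^{pq+q}-x^{q-1}y^{pq+1},\\
P^q&\equiv y^{pq+q}-x^qw_1^q,\\
x^{q-1}P^{q-p+1}&\equiv x^{q-1}y^{pq+1}-x^qy^{pq-p}w_1 .\qedhere
\end{align*}
\end{proof}

\begin{notation}\label{notE}
Let $E\subseteq k[u,P,Q]$ be the free $k[P]$-module with basis
$$u^aQ^i,\qquad 0\le a\le p,\quad 0\le i\le p-1 .$$
Let $\lambda$ be a variable of degree $q+1$, and define a graded homomorphism
$$\varepsilon:k[u,P,Q]\to k[y,\lambda],\qquad u\mapsto y^q,\quad P\mapsto y^{p+1},\quad Q\mapsto y^{q+1}+\lambda .$$
The integers $0,q,\ldots,pq$ are distinct modulo $p+1$. Hence $\varepsilon$ is injective on $E$. The elements of
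$\varepsilon(E)$ have degree less than $p$ in $\lambda$.

For $0\le n<p$, let $I_n\subseteq k[y]$ be the set of coefficients of $\lambda^n$ in those elements of $\varepsilon(E)$ which
are divisible by $\lambda^n$. This is a graded $k[y^{p+1}]$-submodule of $k[y]$. So it has a basis consisting of powers of $y$
whose exponents are distinct modulo $p+1$. Lifting these bases gives a homogeneous $k[P]$-basis $(b_j)$ of $E$ such that
$$\varepsilon(b_j)\equiv y^{m_j}\lambda^{n_j}\pmod{\lambda^{n_j+1}},\qquad 0\le n_j<p,$$
and such that the pairs $(m_j\bmod(p+1),\ n_j)$ are distinct.
\end{notation}

\begin{proposition}\label{structure}
The elements $\beta_j=b_j/x^{n_j}$ lie in $R$, and they form a basis of $R$ over the polynomial ring $A=k[x,P,f_1,f_2]$.
Moreover $R/xR=Z[\nu]$, where $Z$ is the subring
$$Z=\bigoplus_{n=0}^{p-1}I_n\,\ell^n\,k[\ell^p]\ \subseteq\ k[y,\ell].$$
\end{proposition}

\begin{proof}
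We compute in $k[y^{\pm1},z_1,z_2][[x]]$. Since $p+1=1$ in $k$, the element $P$ has a $(p+1)$-st root
$$\tilde y=y\,(1-xw_1y^{-p-1})^{1/(p+1)}\equiv y-xw_1y^{-p}\pmod{x^2}.$$
We have $u\equiv y^q\equiv\tilde y^q$ modulo $x^{q-1}$. Put $\tilde\lambda=Q-\tilde y^{q+1}$. Then
$$\tilde\lambda\equiv(y^{q+1}-xw_2)-y^q(y-xw_1y^{-p})\equiv-x\ell\pmod{x^2}.$$
It follows that $b_j\equiv\varepsilon(b_j)(\tilde y,\tilde\lambda)$ modulo $x^{q-1}$. Since $n_j+1\le p\le q-1$, we obtain
$$b_j\equiv y^{m_j}(-x\ell)^{n_j}\pmod{x^{n_j+1}}.$$
So $\beta_j\in R$ and $\bar\beta_j=\pm y^{m_j}\ell^{n_j}$.

The reductions of $P,f_1,f_2$ are $y^{p+1},\ell^p,\nu$, which are algebraically independent. Hence $A$ is a polynomial ring and
$A\cap xS=xA$. By the choice of the $b_j$, the $\bar\beta_j$ are linearly independent over $k[y^{p+1},\ell^p,\nu]$. So the
$\beta_j$ are linearly independent over $A$, and their $A$-span $R'$ satisfies $R'\cap xS=xR'$.

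The definitions of $f_2$ and $f_1$ show that $u^{p+1}\in A$ and $Q^p\in A[u]$. By Lemma~\ref{invts}, the $A[x^{-1}]$-module
$R[x^{-1}]$ is therefore generated by $E$. Hence $R'[x^{-1}]=R[x^{-1}]$. Together with $R'\cap xS=xR'$, this gives $R'=R$.

Finally, $R/xR$ embeds in $S/xS$, and its image is the span of the $\bar\beta_j$ over $k[y^{p+1},\ell^p,\nu]$. This span is
$Z[\nu]$, and $Z$ is its intersection with $k[y,\ell]$, so $Z$ is a ring.
\end{proof}

\begin{proposition}\label{notci}
The ring $Z$ is not a complete intersection.
\end{proposition}

\begin{proof}
Grade $Z$ by the degree in $\ell$, in addition to the usual degree. The part of $\ell$-degree zero is $Z_0=I_0=k[H]$, where $H$ is
the numerical semigroup $\langle p+1,\ q,\ q+1\rangle$. The part of $\ell$-degree one is $Z_1=I_1\ell$.

\vspace{5pt}
\noindent{\bf Claim 1.} If $Z$ is a complete intersection, then $I_1$ is a free $k[H]$-module.

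Choose a presentation of $Z$ with bihomogeneous generators, and with a bihomogeneous regular sequence of relations. Dividing first by
the relations of $\ell$-degree zero gives a polynomial ring over $Z_0$, in variables of positive $\ell$-degree. The Koszul complex of
the remaining relations over this ring is a resolution of $Z$. Its part of $\ell$-degree one is an exact sequence
$$0\longrightarrow Z_0^{\,b}\longrightarrow Z_0^{\,a}\longrightarrow Z_1\longrightarrow0 .$$
So $Z_1$ has finite projective dimension. It is torsion free over the one dimensional domain $Z_0$, and therefore it is free by the
Auslander--Buchsbaum formula.

\vspace{5pt}
\noindent{\bf Claim 2.} The least power of $y$ in $I_1$ is $y^{q-1}$.

We have $\varepsilon(QP^{p-1}-u^2)=y^{q-1}\lambda$, so $y^{q-1}\in I_1$. A smaller power would come from a nonzero homogeneous element
of $E$, of degree less than $2q$, whose image vanishes at $\lambda=0$. Such an element involves at least two monomials in $u,P,Q$. The
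monomials of degree less than $2q$ are of the forms $P^b$, $uP^b$ and $QP^b$. Their degrees are congruent to $0$, $1$ and $2$ modulo
$p+1$, so no two of them have the same degree. This proves the claim.

\vspace{5pt}
The module $I_1$ is graded of rank one. If it were free, Claim~2 would give $I_1=y^{q-1}k[H]$. We show that this is false.

\vspace{5pt}
\noindent\underline{Case $p=2$}. Here $H=\langle3,4,5\rangle$ and $\varepsilon(uQ-P^3)=y^4\lambda$. So $y^4\in I_1$, whereas
$4-3\notin H$.

\vspace{5pt}
\noindent\underline{Case $p$ odd}. Put $m=(q+1)(p-1)/2$. The element $Q^{(p+1)/2}-P^{(q+1)/2}$ lies in $E$, and its image is congruent
to $\frac{p+1}2y^m\lambda$ modulo $\lambda^2$. So $y^m\in I_1$. Suppose that
$$m-(q-1)=\alpha q+\beta(p+1)+\gamma(q+1),\qquad\alpha,\beta,\gamma\ge0 .$$
Reducing modulo $p+1$ gives $\alpha+2\gamma\equiv p-1$, and hence $\alpha+2\gamma\ge p-1$. The right hand side is then at least
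$(\alpha+2\gamma)(q+1)/2\ge m$, which is absurd.

In both cases $I_1$ is not free, and Claim~1 finishes the proof.
\end{proof}

\section{Proofs of the theorems, and applications}

\begin{proof}[Proof of Theorem~\ref{A}]
If $R$ is flat over $B$, then $R/B_+R$ is a complete intersection by Proposition~\ref{fibre} and Theorem~\ref{groups}(1). Now let $B$
be a polynomial ring and let $R$ be Cohen--Macaulay. Then $R$ is flat over $B$ by Lemma~\ref{flat}, so $R$ is a complete intersection by
Theorem~\ref{avramov}. Conversely, complete intersections are Cohen--Macaulay.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Proposition~\ref{converse} shows that (1) implies (3). If (3) holds, Proposition~\ref{present} presents the ring $R$, of dimension $m+n$,
with $m+n+\rho$ generators and the $\rho$ relations \eqref{rel}. This gives (2), and (2) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
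Take the group of Notation~\ref{not5}. By Proposition~\ref{structure}, $R$ is Cohen--Macaulay. As the ring of invariants of a $p$-group,
$R$ is factorial \cite[Corollary~3.9.3]{Be}, and hence it is Gorenstein \cite[3.3.19]{BH}. The ring $Z$ is the quotient of $R$ by the
regular sequence $x,f_2$. By Proposition~\ref{notci}, $R$ is not a complete intersection.
\end{proof}

In this example $B=k[x,u]$ is a polynomial ring. The elements with $a\ne0$ induce reflections on $V/V^G$, but none of them is a reflection
on $V$. So $(*)$ is the only hypothesis of Theorem~\ref{A} that fails.

We next list some groups to which Theorem~\ref{A} applies. Those in part (2) can have any nilpotency class, and need not be $p$-groups.

\begin{cor}\label{classes}
\begin{enumerate}
\item If $G$ is an abelian $p$-group generated by transvections, then $R$ is Cohen--Macaulay if and only if it is a complete intersection.
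\item The same holds if $V=U\oplus W$ and $G=T\rtimes G_1$, where $G_1\subseteq GL(U)$ has a polynomial ring of invariants and acts trivially
on $W$, and $T$ is any finite $G_1$-stable subgroup of $\Hom(U,W)$.
\item Let $\codim V^G\le2$. If $V$ has Loewy length at most two, or if $G$ is a $p$-group generated by transvections, then $R$ is a complete
intersection.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Write two commuting transvections as $1+v\otimes\xi$ and $1+v'\otimes\xi'$. Then $\xi(v')\,v\otimes\xi'=\xi'(v)\,v'\otimes\xi$. If this
were nonzero, $v'$ would be proportional to $v$, and then $\xi(v')=0$. So it is zero, and $V$ has Loewy length at most two.

(2) Here $B=k[U]^{G_1}$, and a reflection in $G_1$ is also a reflection on $V$.

(3) Take $W=V^G$. If $\bar G=1$, then $(*)$ holds trivially. Otherwise $V/W$ has dimension two, and the $p$-group $\bar G$ consists of the
transvections along a line $H/W$, so that $B$ is a polynomial ring. A transvection in $G$ that acts nontrivially on $V/W$ has hyperplane $H$.
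As $G$ is generated by transvections, $G_H$ maps onto $\bar G$, and $(*)$ holds. In both cases $R$ is flat over $B$ by Lemma~\ref{flat}. Now
apply Theorems~\ref{A} and~\ref{avramov}.
\end{proof}

We turn to arrangements. Let $q=p^e$. Let $\ell_i=\sum_j\ell_{ij}x_j$, for $1\le i\le h$, be pairwise nonproportional linear forms over $\F_q$
which span the linear forms in $x_1,\ldots,x_d$. The arrangement $\sH$ of their zero sets is \emph{free} if the module
$$D(\sH)=\Bigl\{\theta=\sum\theta_j\,\partial/\partial x_j\ \Bigm|\ \theta(\ell_i)\in(\ell_i)\text{ for all }i\Bigr\}$$
is free over $k[x_1,\ldots,x_d]$. The degrees $d_1,\ldots,d_d$ of the coefficients of a homogeneous basis are then called the \emph{exponents}
of $\sH$; see \cite{OT}. Let $G(\sH)=(\F_q^h,+)$ act on $k[x_0,\ldots,x_d,z_1,\ldots,z_d,w_1,\ldots,w_h]$ by fixing the $x_j$ and by
$$z_j\mapsto z_j+x_0\sum_ia_i\ell_{ij},\qquad w_i\mapsto w_i+a_i\ell_i\qquad(a\in\F_q^h).$$
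This group is generated by bireflections.

\begin{cor}\label{arr}
The ring of invariants of $G(\sH)$ is Cohen--Macaulay if and only if $\sH$ is free. In that case it is a complete intersection. It is generated
by the $x_j$, the orbit products of the $z_j$ and the $w_i$, and the $d$ invariants
$$L_\theta=\sum_j\theta_jz_j-x_0\sum_i\frac{\theta(\ell_i)}{\ell_i}\,w_i,$$
where $\theta$ runs through a homogeneous basis of $D(\sH)$. These have degrees $d_1+1,\ldots,d_d+1$.
\end{cor}

\begin{proof}
We use Section~4 with $B=k[x_0,\ldots,x_d]$. Each $z_j$ and each $w_i$ has an orbit of size $q$. The functions $a\mapsto a_i^{p^t}$, with
$0\le t<e$, form a $B$-basis of $\Hom(G(\sH),B)$. In this basis $\Gamma$ is block diagonal. Its first block is
$$\Gamma_0:B^d\oplus B^h\to B^h,\qquad(\theta,\eta)\mapsto\bigl(x_0\,\theta(\ell_i)+\eta_i\ell_i\bigr)_i .$$
The other blocks arise by raising the entries of $\Gamma_0$ to the powers $p^t$, for $0<t<e$. The Frobenius endomorphism of $B$ is flat, so their
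kernels are the Frobenius pullbacks of $\ker\Gamma_0$. Hence $M_0$ is free if and only if $\ker\Gamma_0$ is free.

Since $x_0$ is prime to each $\ell_i$, the map $\theta\mapsto L_\theta$ identifies $D(\sH)\otimes_kk[x_0]$ with $\ker\Gamma_0$. When $\sH$ is free,
the powers $L_\theta^{p^t}$ with $0\le t<e$ form a basis of $M_0$. Propositions~\ref{present} and~\ref{converse} now give the result.
\end{proof}

\begin{rmk}
The stabilizer of the $x_0$-axis in $G(\sH)$ is the space of linear relations $\sum a_i\ell_i=0$. Such a relation is a bireflection exactly when the
forms occurring in it span a space of dimension at most two. By Kemper's theorems \cite{Ke1,Ke2}, a $p$-group with Cohen--Macaulay invariants has all
its point stabilizers generated by bireflections. Through Corollary~\ref{arr}, this recovers over finite fields Yuzvinsky's theorem that free
arrangements are formal \cite{Yu}.
\end{rmk}

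\begin{rmk}\label{open}
Let $G$ be an abelian $p$-group with Cohen--Macaulay invariants. By \cite{Ke1} it is generated by bireflections $g$. Each $(g-1)V$ is a submodule of
dimension at most two, so $V$ has Loewy length at most three. Theorem~\ref{B} answers the Question when the length is at most two. We do not know
whether an example like that of Theorem~\ref{C} exists for an abelian group.
\end{rmk}

\end{document}
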